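\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,a4wide,hyperref}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\di}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dW}{dist_W}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A Monotonicity Proof of the Phase Transitions\\
for Functionals of Random Neural Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
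\maketitle

\begin{abstract}
We give a short proof of the central and non-central limit theorems of Di Lillo,
Maini and Marinucci for integral functionals of an infinitely wide random neural
network on $\Sp^d$, as the depth tends to infinity. All three regimes are covered,
with the same variance asymptotics and Wasserstein rates. The proof rests on a
version of the monotone ratio lemma for Galton--Watson processes: after an affine
normalization, defined by the same formula in every regime, each Taylor coefficient
of the covariance function increases with the depth. Hence so does the angular power
spectrum. The non-Gaussian limits then follow by monotone convergence, and uniform
estimates on the covariance reduce to estimates along explicit orbits.
\end{abstract}

\noindent\textbf{Keywords}: Deep Random Neural Networks, Monotone Ratio Lemma,
Wiener Chaos, Malliavin--Stein Method.

\noindent\textbf{AMS Classification}: 60G60, 60F05, 60J80, 68T07

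\renewcommand{\contentsname}{Structure of the work}
\tableofcontents

\section{Introduction}

A fully connected neural network with independent Gaussian weights converges to a
Gaussian random field when its layers become infinitely wide \cite{Neal,Hanin}. The
covariance of this field is obtained by composing a function $\kappa$, determined by
the activation, with itself once for each layer. Questions about very deep networks
thus become questions about the iterates of $\kappa$.

For inputs on a sphere, Di Lillo, Marinucci, Salvi and Vigogna \cite{DMSV} separated
three regimes, according to whether $\kappa'(1)$ is smaller than, equal to or larger
than one. Di Lillo, Maini and Marinucci \cite{DMM} then determined, in each regime,
the fluctuations of nonlinear functionals of the field, such as excursion volumes.
The purpose of this paper is to prove their theorems by a shorter route.

\subsection{Informal statements of the main results}

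Let $T_L$ be the Gaussian field on $\Sp^d$ whose covariance function $\kappa_L$ is
the $L$th iterate of $\kappa$. Subtract its spatial mean and rescale to unit
variance, obtaining $\widehat T_L$. The object of study is
\[
F_L=\int_{\Sp^d}\varphi(\widehat T_L(x))\di x ,
\]
where $\varphi$ is square integrable for the Gaussian measure. In the
\emph{low-disorder} regime, $\kappa'(1)<1$, the field $\widehat T_L$ converges, and
$F_L$ converges with it. In the \emph{sparse} and \emph{high-disorder} regimes,
$\kappa'(1)=1$ and $\kappa'(1)>1$, the rescaled covariance develops a singularity
$(1-u)^{-\nu}$ at $u=1$. If $Q$ denotes the Hermite rank, the fluctuations of $F_L$
are then Gaussian for $Q\ge d/(2\nu)$, and have a limit in the $Q$th Wiener chaos for
$Q<d/(2\nu)$.

Our proof starts from the observation that $\widehat T_L$ does not change when
$\kappa_L$ is replaced by
\[
R_L(u)=\frac{\kappa_L(u)-\kappa_L(0)}{\prod_{k=1}^{L-1}\kappa'(\kappa_k(0))},
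\]
and that $R_{L+1}-R_L$ is a power series with non-negative coefficients. This has two
consequences. First, the power spectrum of $R_L$ increases with $L$, which gives both
non-Gaussian limit theorems. Second, $R_L$ increases with $L$ on $[0,1]$. It is
therefore squeezed between the earlier functions $R_n$ and the limit, which gives
two-sided bounds that are uniform in $u$ and $L$.

\subsection{Discussion: a comparison with previous results}

\subsubsection{The original proof}
The theorems below are those of \cite{DMM}, read as explained in
Remark~\ref{rem:compare}, and we know of no other proof of them. We use no lemma of
that paper. Monotonicity replaces the following parts of its argument.
\begin{itemize}
\item In the low-disorder regime, \cite{DMM} imports a linearization lemma from
\cite{LDP} and a spectral moment bound from \cite{DMSV}. We need neither, and we need
no expansion of $\kappa$ at $1$.
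\item In the sparse regime, \cite{DMM} expands $\kappa_L(u)$ with error bounds uniform
in $u$, through a case analysis on the coefficients of $\kappa$ at $1$. We only expand
the numerical sequence $\kappa_L(0)$.
\item The non-central limit theorem and the non-degeneracy of its limit are obtained
in \cite{DMM} from Vitali's theorem, a summation identity for unbounded analytic
kernels and the Gegenbauer linearization formula. Here they follow from an increasing
sequence of series with non-negative terms.
\item The moments of the covariance are estimated in \cite{DMM} separately in the two
singular regimes, and the tail of the chaos expansion needs further bounds on
$\kappa_L'$. Here all of these come from Proposition~\ref{prop:profile} and convexity.
\end{itemize}

\subsubsection{Branching processes and iteration}
The positivity of the Taylor coefficients of $\kappa$ is central to \cite{DFS}. Liang
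and Tran-Bach \cite{LT} interpreted $\kappa_L$ as the generating function of a
Galton--Watson process and related this to its spherical harmonic expansion. In that
language, Lemma~\ref{lem:mono}(a) is the monotone ratio lemma of Papangelou
\cite{Pap}; see also \cite[Chapter~I, Section~7]{AN}. The lemma is classical, and our
contribution is its use for the power spectrum and the chaotic components of $F_L$.

The orbit computations of Section~\ref{sec:aux} are also classical in nature. They go
back to Koenigs for hyperbolic fixed points; for neutral ones see
\cite[Chapter~8]{dB} and \cite{Slack}. For centred activations, singular limits of
normalized iterated kernels and the order of their singularity appear in \cite{RBU}.
The three orders of magnitude in Corollary~\ref{cor:moments} parallel those found by
Ney and Vidyashankar \cite{NV} for harmonic moments of supercritical branching
processes. We prove everything that we use from this circle of ideas.

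\subsubsection{Functionals of Gaussian fields}
The dichotomy between Gaussian and non-Gaussian limits is analogous to that of
\cite{BM,DM,Taqqu}. For the Gaussian limits we follow the same scheme as \cite{DMM}:
truncate the chaos expansion and bound contractions by moments of the covariance, as
in \cite{NPP,MR,MRZ}. We claim no novelty for this step. We arrange it as one
inequality, which serves both the critical and the non-critical case.

\subsection{Plan of the paper}
Section~\ref{sec:background} fixes the notation and states the textbook facts that we
use. The theorems are stated in Section~\ref{sec:results} and proved in
Section~\ref{sec:proofs}. The orbit computations and the Malliavin--Stein estimate
are in Section~\ref{sec:aux}.

\section{Background}\label{sec:background}

Let $d\ge1$, and let $\mathrm dx$ be the uniform probability measure on $\Sp^d$. The
law $\mu$ of $\langle x,y\rangle$ under $\mathrm dx$ does not depend on $y$, and has
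density proportional to $(1-u^2)^{d/2-1}$ on $[-1,1]$. We write $\|f\|_q$ for the
norm of $L^q(\mu)$ and
\[
\widehat f=f-\int f\di\mu .
\]
For a random variable $Y$, we put $\widetilde Y=(Y-\E Y)/\sqrt{\Var Y}$. The letter
$Z$ denotes a standard Gaussian variable, and $\dW$ is the $1$-Wasserstein distance.
The constants in $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on $d$, $\kappa$,
$\varphi$ and a fixed exponent $q$, but not on $L$, $N$, $n$, $t$ or $u$.

\subsection{Random Neural Networks}\label{sec:nn}

For a non-constant activation $\sigma$ and independent standard Gaussian variables
$Z_1,Z_2$, the Hermite expansion of $\sigma$ gives
\[
\kappa(u):=\frac{\E\big[\sigma(Z_1)\,\sigma(uZ_1+\sqrt{1-u^2}\,Z_2)\big]}
{\E[\sigma(Z_1)^2]}=\sum_{k\ge0}p_ku^k,\qquad p_k\ge0,\quad\sum_{k\ge0}p_k=1 .
\]
This representation is all that we use about the network. We assume that
$m:=\kappa'(1)\in(0,\infty)$ and that $\kappa$ is not the identity. The
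infinite-width network of depth $L$ is the centred Gaussian field $T_L$ with
covariance $\kappa_L(\langle x,y\rangle)$, where
$\kappa_L=\kappa\circ\dots\circ\kappa$ ($L$ times). Note that $\kappa_L'(1)=m^L$.

Let $b$ be the smallest fixed point of $\kappa$ in $[0,1]$, and set
\[
\lambda=\kappa'(b),\qquad u_0=0,\qquad u_L=\kappa_L(0).
\]
Since $\kappa$ is increasing and convex on $[0,1]$, we have $u_L\uparrow b$ and
$u_L<1$. If $m\le1$, then $b=1$ and $\lambda=m$. If $m>1$, then $\kappa$ is strictly
convex on $[0,1]$, so $b$ is its only fixed point in $[0,1)$ and $0\le\lambda<1$. In
this case there is no fixed point in $(-1,0)$, because there
$\kappa(u)\ge-\sum_{k\ge1}p_k|u|^k>u$.

\subsection{Spectral representations on \texorpdfstring{$\Sp^d$}{the sphere}}

We refer to \cite[Chapter~2]{AH} for the facts on spherical harmonics below. Let
$(Y_{\ell j})_{\ell\ge0,\,1\le j\le n_\ell}$ be a real orthonormal basis of spherical
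harmonics. Let $G_\ell$ be the orthogonal polynomials of $\mu$, normalized by
$G_\ell(1)=1$. Then $|G_\ell|\le1$, $\|G_\ell\|_2^2=1/n_\ell$, and the addition
formula reads $\sum_jY_{\ell j}(x)Y_{\ell j}(y)=n_\ell G_\ell(\langle x,y\rangle)$.
By Rodrigues' formula, $(1-u^2)^{d/2-1}G_\ell(u)$ is a positive multiple of
$(-\mathrm d/\mathrm du)^\ell(1-u^2)^{\ell+d/2-1}$. Integration by parts therefore
gives
\begin{equation}\label{eq:rodrigues}
\int u^kG_\ell(u)\di\mu(u)\quad
\begin{cases}>0&\text{if }k-\ell\in\{0,2,4,\dots\},\\ =0&\text{otherwise.}\end{cases}
\end{equation}

For $f\in L^1(\mu)$, put $g_f(\ell)=\int fG_\ell\di\mu$. We call $f$ a \emph{positive
series} if it is a power series on $(-1,1)$ with non-negative coefficients. In that
case $|f(u)|\le f(|u|)$. If $f$ is a bounded positive series, then
\begin{equation}\label{eq:expansion}
g_f\ge0,\qquad f=\sum_{\ell\ge0}n_\ell\,g_f(\ell)\,G_\ell,\qquad
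\sum_{\ell\ge0}n_\ell\,g_f(\ell)=f(1)<\infty .
\end{equation}
Indeed, this holds for monomials by \eqref{eq:rodrigues}, and in general by
Fubini's theorem. The expansion of $\widehat f$ is obtained by deleting the term
$\ell=0$.

For indices $e_i=(\ell_i,j_i)$, let
$\mathcal G(e_1,\dots,e_q)=\int Y_{e_1}\cdots Y_{e_q}\di x$. By the addition formula,
\begin{equation}\label{eq:W}
W(\ell_1,\dots,\ell_q):=\int\prod_{i=1}^qn_{\ell_i}G_{\ell_i}\di\mu
=\sum_{j_1,\dots,j_q}\mathcal G(e_1,\dots,e_q)^2\ge0 .
\end{equation}
Define
\[
S_q(f)=\sum_{\ell_1,\dots,\ell_q\ge0}W(\ell_1,\dots,\ell_q)\prod_{i=1}^q|g_f(\ell_i)|
\in[0,\infty].
\]
Multiplying out the absolutely convergent series \eqref{eq:expansion}, we find that
for every bounded positive series $f$
\begin{equation}\label{eq:S}
S_q(f)=\int f^q\di\mu,\qquad S_q(\widehat f\,)=\int\widehat f^{\,q}\di\mu .
\end{equation}

As in \cite{DMM}, all the fields are built from one family $(\zeta_{\ell j})$ of
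independent standard Gaussian variables:
$T_L=\sum_{\ell,j}\sqrt{g_{\kappa_L}(\ell)}\,\zeta_{\ell j}Y_{\ell j}$. We always take
jointly measurable versions. Let $E=\{(\ell,j):\ell\ge1,\ 1\le j\le n_\ell\}$.
Removing the spatial mean of $T_L$ and normalizing the variance gives
\begin{equation}\label{eq:That}
\widehat T_L=\sum_{(\ell,j)\in E}\sqrt{g_{\rho_L}(\ell)}\,\zeta_{\ell j}Y_{\ell j},
\qquad\text{with covariance function}\quad
\rho_L=\frac{\kappa_L-\int\kappa_L\di\mu}{1-\int\kappa_L\di\mu}.
\end{equation}

\subsection{Chaotic decompositions and Malliavin--Stein bounds}

Our reference here is \cite{NP}. Let $I_q$ be the multiple integrals of the isonormal
process $h\mapsto\sum_{e\in E}h(e)\zeta_e$ on $\ell^2(E)$. Integrals of different
orders are orthogonal, $\E[I_q(\psi)^2]=q!\|\psi\|^2$ for symmetric $\psi$, and
$I_q(h^{\otimes q})=H_q(I_1(h))$ if $\|h\|=1$, where $H_q$ is the monic Hermite
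polynomial.

Write $\varphi=\sum_q\varphi_qH_q$, with
$\|\varphi\|^2:=\sum_qq!\varphi_q^2<\infty$. By \eqref{eq:That},
$\widehat T_L(x)=I_1(h_x)$, where
$h_x(\ell,j)=\sqrt{g_{\rho_L}(\ell)}\,Y_{\ell j}(x)$. Thus
$F_L-\E F_L=\sum_{q\ge1}F_L[q]$, with
\begin{equation}\label{eq:chaos}
F_L[q]=\varphi_qI_q(f_q),\qquad f_q=\int_{\Sp^d}h_x^{\otimes q}\di x,\qquad
\Var F_L[q]=q!\,\varphi_q^2\int\rho_L^q\di\mu .
\end{equation}

The contraction $\otimes_r$ is the continuous bilinear map with
$h^{\otimes p}\otimes_rk^{\otimes q}
=\langle h,k\rangle^r\,h^{\otimes(p-r)}\otimes k^{\otimes(q-r)}$. Its symmetrization
$\widetilde\otimes_r$ has no larger norm. The Malliavin--Stein bound
\cite[Theorem~5.1.3]{NP}, expanded with the product formula
\cite[Theorem~2.7.10]{NP}, states the following. If $Y=\sum_{q=1}^NI_q(\psi_q)$ has
variance one and the $\psi_q$ are symmetric, then
\begin{equation}\label{eq:stein}
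\dW(Y,Z)\le\E\,\bigg|1-\sum_{p,q=1}^N\sum_{r=1}^{p\wedge q}
r!\binom pr\binom{q-1}{r-1}I_{p+q-2r}(\psi_p\,\widetilde\otimes_r\,\psi_q)\bigg| .
\end{equation}

\section{Main results}\label{sec:results}

\begin{theorem}[Low-disorder regime]\label{thm:low}
If $m<1$, then $\widehat T_L$ converges in $L^2(\Omega\times\Sp^d)$ to a centred
isotropic Gaussian field $\widehat T_\infty$ of unit variance, and
\[
F_L\longrightarrow\int_{\Sp^d}\varphi(\widehat T_\infty(x))\di x
\qquad\text{in }L^2(\Omega).
\]
\end{theorem}

For the other two regimes, define the Hermite rank
\[
Q=\min\{q\ge2:\ \varphi_q\ne0,\text{ and $q$ is even if $\kappa$ is odd}\}.
\]
We have $\int\rho_L\di\mu=0$, and $\rho_L$ is odd when $\kappa$ is odd. Hence
$F_L[q]=0$ for $1\le q<Q$. We assume that $Q<\infty$, since otherwise $F_L$ is
deterministic.

\begin{definition}[\cite{DMM}]\label{def:Z}
A function $\beta\in L^2(\mu)$ is \emph{$Q$-admissible} if $S_Q(\beta)<\infty$. In
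this case, let $Z_Q(\beta)=I_Q(\psi)$, where
\[
\psi(e_1,\dots,e_Q)=\mathcal G(e_1,\dots,e_Q)\prod_{i=1}^Q\sqrt{|g_\beta(\ell_i)|},
\qquad e_i=(\ell_i,j_i)\in E .
\]
\end{definition}

By \eqref{eq:W}, $\|\psi\|^2=S_Q(\widehat\beta)\le S_Q(\beta)$, so $Z_Q(\beta)$ is
well defined. If it is not zero, it is not Gaussian, because it lies in a chaos of
order $Q\ge2$ \cite[Corollary~5.2.11]{NP}.

\begin{assumption}\label{ass:high}
For some $\gamma>1$, we have $1-\kappa(1-t)=mt+O(t^\gamma)$ as $t\downarrow0$.
\end{assumption}

\begin{theorem}[High-disorder regime]\label{thm:high}
Let $m>1$ and let Assumption~\ref{ass:high} hold. Then $b$ is the only fixed point of
$\kappa$ in $(-1,1)$, and $b\ge0$, $\lambda\in[0,1)$. Suppose that $\lambda\neq0$,
and set $\nu=-\log\lambda/\log m$ and $q_*=d/(2\nu)$. Then
\[
\beta_L:=\lambda^{-L}(\kappa_L-b)
\]
converges pointwise on $(-1,1)$ to a function $\beta$, and for $q\ge1$ we have
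$\beta\in L^q(\mu)$ if and only if $q<q_*$. Moreover, as $L\to\infty$:
\begin{enumerate}
\item[(i)] If $Q>q_*$, then $\Var F_L\asymp\lambda^{q_*L}$ and
$\dW(\widetilde F_L,Z)\lesssim L^{-d/4}$.
\item[(ii)] If $Q=q_*$, then $\Var F_L\asymp L\lambda^{q_*L}$ and
$\dW(\widetilde F_L,Z)\lesssim L^{-1/2}$.
\item[(iii)] If $Q<q_*$, then $\Var F_L\asymp\lambda^{QL}$, the function $\beta$ is
$Q$-admissible, $Z_Q(\widehat\beta)\ne0$, and
$\widetilde F_L\to\sgn(\varphi_Q)\,\widetilde Z_Q(\widehat\beta)$ in $L^2(\Omega)$.
\end{enumerate}
\end{theorem}

\begin{assumption}\label{ass:sparse}
There are $\nu,\eta,c_1>0$ and $c_2\in\R$ such that, as $t\downarrow0$,
\[
1-\kappa(1-t)=t-c_1t^{1+\nu}-c_2t^{1+2\nu}+O(t^{1+2\nu+\eta}).
\]
\end{assumption}

\begin{theorem}[Sparse regime]\label{thm:sparse}
Let Assumption~\ref{ass:sparse} hold, so that $m=1$, and set $q_*=d/(2\nu)$. There
are constants $B_0,B_1$, depending only on $\kappa$, such that
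\[
\beta_L:=L^{1+1/\nu}\big(\kappa_L-1+B_0L^{-1/\nu}-B_1L^{-1-1/\nu}\log L\big)
\]
converges pointwise to a function $\beta$ on $[-1,1)$, or on $(-1,1)$ if $\kappa$ is
even. For $q\ge1$ we have $\beta\in L^q(\mu)$ if and only if $q<q_*$. Moreover, as
$L\to\infty$:
\begin{enumerate}
\item[(i)] If $Q>q_*$, then $\Var F_L\asymp L^{-q_*}$ and
$\dW(\widetilde F_L,Z)\lesssim(\log L)^{-d/4}$.
\item[(ii)] If $Q=q_*$, then $\Var F_L\asymp L^{-q_*}\log L$ and
$\dW(\widetilde F_L,Z)\lesssim(\log L)^{-1/2}$.
\item[(iii)] If $Q<q_*$, then $\Var F_L\asymp L^{-Q}$, the function $\beta$ is
$Q$-admissible, $Z_Q(\widehat\beta)\ne0$, and
$\widetilde F_L\to\sgn(\varphi_Q)\,\widetilde Z_Q(\widehat\beta)$ in $L^2(\Omega)$.
\end{enumerate}
\end{theorem}

\begin{remark}[Relation to the statements in \cite{DMM}]\label{rem:compare}
Normalizing the measure on the sphere only multiplies $F_L$ and $Z_Q$ by positive
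constants. Three other points need a comment.
\begin{enumerate}
\item[(a)] Assumption~1 of \cite{DMM} is printed without the factor $\kappa'(1)$ in
the linear term, which would force $m=1$. With that factor restored, it implies our
Assumption~\ref{ass:high}. Both alternatives in Assumption~2 of \cite{DMM} imply our
Assumption~\ref{ass:sparse}, with $\nu=\gamma_1-1$, and with $c_2=0$ in the first
alternative. The condition $c_1>0$ is implicit there, since the normalization involves
$(\nu c_1)^{-1/\nu}$.
\item[(b)] If $\kappa$ is even, then $\kappa_L(-1)=1$, so the point $-1$ has to be
excluded in Theorem~\ref{thm:sparse}.
\item[(c)] In \cite{DMM} the rank is the first index $Q_1$ with $F_1[Q_1]\ne0$, and
the lower components are stated to vanish at every depth. When they do, $Q_1=Q$,
because $F_L[Q]\neq0$ for large $L$ by Corollary~\ref{cor:moments}(b). They need not
vanish: if $\kappa(u)=p_0+p_1u+p_3u^3$ with $p_0,p_3>0$, then $\rho_1$ is odd, and
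$\varphi=H_3+H_4$ has $Q=3$ and $Q_1=4$. Whenever $Q<Q_1$, either $Q>q_*$ and both
indices lead to conclusion (i), or $Q\le q_*$ and the variance formula with $Q_1$ is
false. So nothing is lost by using $Q$.
\end{enumerate}
\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{A monotone normalization}

In all three theorems $\lambda>0$. This implies $0<\kappa'(u_k)\le\lambda$ for
$k\ge1$, because either $u_k>0$ or $u_k=b=0$. Define, for $L\ge1$,
\[
a_L=\prod_{k=1}^{L-1}\kappa'(u_k),\qquad R_L=\frac{\kappa_L-u_L}{a_L},
\qquad\text{so that}\qquad\rho_L=\frac{\widehat R_L}{\widehat R_L(1)} .
\]

\begin{lemma}\label{lem:mono}
\begin{enumerate}
\item[(a)] $R_1$ and all the differences $R_{L+1}-R_L$ are positive series.
Consequently $g_{R_L}(\ell)$ is non-negative and non-decreasing in $L$, and $R_L$
increases on $[0,1]$ to a limit $R$ with values in $[0,\infty]$.
\item[(b)] For $n\ge1$, we have $R(u_n)\le\lambda+\lambda^2+\dots+\lambda^n$.
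\end{enumerate}
\end{lemma}

\begin{proof}
(a) Each $R_L$ is a bounded positive series. Expand
$\kappa_{L+1}=\kappa(u_L+a_LR_L)$ around $u_L$, and use $a_{L+1}=\kappa'(u_L)a_L$:
\[
R_{L+1}=R_L+\frac1{a_{L+1}}\sum_{k\ge2}\frac{\kappa^{(k)}(u_L)}{k!}\,(a_LR_L)^k .
\]
All coefficients on the right are non-negative. The claim on $g_{R_L}$ follows from
\eqref{eq:expansion}.

(b) By convexity, $u_{k+1}-u_k\le\kappa'(u_k)(u_k-u_{k-1})$. Hence
$u_k-u_{k-1}\le a_k$ for $k\ge1$. Since $a_{L+i}\le\lambda^ia_L$, we get
$R_L(u_n)=(u_{L+n}-u_L)/a_L\le\sum_{i=1}^n\lambda^i$.
\end{proof}

\subsection{Low-disorder regime}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Here $u_n\to1$ and $\lambda=m<1$, so Lemma~\ref{lem:mono}(b) gives
$R_L(1)\le m/(1-m)$. Let $g(\ell)$ be the increasing limit of $g_{R_L}(\ell)$. By
\eqref{eq:expansion} and monotone convergence,
\[
s_L:=\widehat R_L(1)=\sum_{\ell\ge1}n_\ell\,g_{R_L}(\ell)\ \uparrow\
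s:=\sum_{\ell\ge1}n_\ell\,g(\ell)\in(0,\infty).
\]
Thus $\widehat T_\infty=\sum_{(\ell,j)\in E}\sqrt{g(\ell)/s}\,\zeta_{\ell j}Y_{\ell j}$
is an isotropic Gaussian field of unit variance. For every $x$,
\[
1\ge\theta_L:=\E[\widehat T_L(x)\widehat T_\infty(x)]
=\frac1{\sqrt{s_Ls}}\sum_{\ell\ge1}n_\ell\sqrt{g_{R_L}(\ell)\,g(\ell)}
\ge\sqrt{\frac{s_L}s}\longrightarrow1 .
\]
By dominated convergence,
\[
\E\int_{\Sp^d}\big(\varphi(\widehat T_L(x))-\varphi(\widehat T_\infty(x))\big)^2\di x
=2\sum_{q\ge1}q!\,\varphi_q^2\,(1-\theta_L^q)\longrightarrow0 .
\]
Jensen's inequality gives the convergence of $F_L$. The choice $\varphi(z)=z$ gives
the convergence of the fields.
\end{proof}

\subsection{Asymptotic analysis in the sparse and high-disorder regimes}

From now on, the hypotheses of Theorem~\ref{thm:high} or of Theorem~\ref{thm:sparse}
are in force. Put
\[
\eps_L=\begin{cases}m^{-L}&\text{(high-disorder)},\\ L^{-1/\nu}&\text{(sparse)},
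\end{cases}
\qquad
v_L=\eps_L^\nu=\begin{cases}\lambda^L&\text{(high-disorder)},\\ L^{-1}&\text{(sparse)}.
\end{cases}
\]
In both cases $\eps_L\downarrow0$ and $\eps_{L+1}\asymp\eps_L$. The two regimes are
treated separately only in the next lemma, which is proved in
Sections~\ref{sec:orbit-high} and~\ref{sec:orbit-sparse}.

\begin{lemma}\label{lem:orbit}
\begin{enumerate}
\item[(a)] $R_L(1)\asymp\eps_L^{-\nu}$ and $R_L'(1)/R_L(1)\asymp\eps_L^{-1}$.
\item[(b)] There are points $w_n\in[0,1)$, $n\ge1$, with $1-w_n\lesssim\eps_n$ and
$R(w_n)\lesssim\eps_n^{-\nu}$.
\item[(c)] $\beta_L=\xi_LR_L+\beta_L(0)$, where $\xi_L\to\xi\in(0,\infty)$ and
$\beta_L(0)$ converges.
\end{enumerate}
\end{lemma}

Monotonicity turns this information at special points into uniform bounds.

\begin{proposition}\label{prop:profile}
There is $t_0\in(0,1)$ such that, for all $L\ge1$,
\[
R_L(1-t)\lesssim(t+\eps_L)^{-\nu}\quad(0\le t\le1),\qquad
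R_L(1-t)\gtrsim(t+\eps_L)^{-\nu}\quad(0\le t\le t_0).
\]
If $\kappa$ is neither even nor odd, then $R_L$ is uniformly bounded on $[-1,0]$ and
$R_L(-1)$ converges.
\end{proposition}

\begin{proof}
Given $t\in(0,1]$, let $n$ be the smallest index with $w_n\ge1-t$. Then
$t\lesssim\eps_n$: this is clear if $n=1$, and otherwise
$t<1-w_{n-1}\lesssim\eps_{n-1}$. Hence $R_L(1-t)\le R(w_n)\lesssim t^{-\nu}$. Together
with $R_L(1-t)\le R_L(1)\lesssim\eps_L^{-\nu}$, this proves the upper bound.

By convexity and Lemma~\ref{lem:orbit}(a), there is $c\in(0,1)$ such that
\[
R_n(1-t)\ge R_n(1)-tR_n'(1)\ge R_n(1)/2\qquad\text{whenever }0\le t\le c\eps_n .
\]
Given $t\le t_0:=c\eps_1$, let $n\le L$ be the largest index with $t\le c\eps_n$.
Either $n=L$ or $t>c\eps_{n+1}$, so $\eps_n\lesssim t+\eps_L$. Therefore
$R_L(1-t)\ge R_n(1-t)\gtrsim\eps_n^{-\nu}\gtrsim(t+\eps_L)^{-\nu}$.

The upper bound and Lemma~\ref{lem:mono}(a) show that $R$ is finite on $[0,1)$ and
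extends to a positive series, with $R_L\to R$ locally uniformly on $(-1,1)$. If
$\kappa$ is neither even nor odd, then $|\kappa(-1)|<1$, so $\kappa$ maps $[-1,0]$
into a compact subset of $(-1,1)$. The last assertion now follows from
\[
R_{L+1}(u)=\frac{R_L(\kappa(u))-R_L(u_1)}{\kappa'(u_L)},
\qquad\kappa'(u_L)\to\lambda>0.\qedhere
\]
\end{proof}

By Lemma~\ref{lem:orbit}(c), we conclude that $\beta_L\to\beta=\xi R+\beta(0)$ on
$(-1,1)$. In the sparse regime $\kappa(0)>0$, so $\kappa$ is not odd, and convergence
also holds at $-1$ unless $\kappa$ is even. Since $R(1-t)\asymp t^{-\nu}$ as
$t\downarrow0$ and $|R(u)|\le R(|u|)$, we have $\beta\in L^q(\mu)$ if and only if
$q<q_*$. This proves the assertions about $\beta$ that precede (i)--(iii) in both
theorems.

In the rest of this section $L$ is large, and we write $\eps=\eps_L$, $v=v_L$ and
\[
M_q=\int|\rho_L|^q\di\mu,\qquad
V_q=\begin{cases}v^q&\text{if }q<q_*,\\ v^{q_*}\log(1/v)&\text{if }q=q_*,\\
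v^{q_*}&\text{if }q>q_*.\end{cases}
\]
Since $|\rho_L|\le1$, the sequence $M_q$ is non-increasing in $q$.

\begin{corollary}\label{cor:moments}
\begin{enumerate}
\item[(a)] $M_q\lesssim V_q$ for each fixed $q\ge1$.
\item[(b)] $\Var F_L\asymp\Var F_L[Q]\asymp V_Q$.
\item[(c)] If $Q>q_*$, then $M_N\lesssim N^{-d/2}V_Q$, uniformly in $N\ge Q$.
\end{enumerate}
\end{corollary}

Part (b) gives all the variance asymptotics in Theorems~\ref{thm:high}
and~\ref{thm:sparse}.

\begin{proof}
(a) Proposition~\ref{prop:profile} and the bound $|R_L(u)|\le R_L(|u|)$ give
\[
J_q:=\|R_L\|_q^q\asymp\int_0^1(t+\eps)^{-\nu q}\,t^{d/2-1}\di t\asymp v^{-q}V_q .
\]
In particular $|\widehat R_L-R_L|\le J_1=o(1/v)$. Hence $\widehat R_L(1)\asymp1/v$,
and $M_q\lesssim v^q\|\widehat R_L\|_q^q\le2^qv^qJ_q\lesssim V_q$.

(b) By \eqref{eq:chaos}, $\Var F_L[Q]\le\Var F_L\le\|\varphi\|^2M_Q$. So it suffices
to prove that $\int\widehat R_L^{\,Q}\di\mu\gtrsim J_Q$. If $Q$ is odd, then $\kappa$
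is not odd, and for some constant $C$
\begin{equation}\label{eq:below}
R_L\ge-C\quad\text{on }[-1,1],\text{ for all }L .
\end{equation}
This is clear if $\kappa$ is even, and follows from Proposition~\ref{prop:profile}
otherwise.

Suppose first that $Q\ge q_*$. Then $J_Q\to\infty$. Moreover $J_1^Q=o(J_Q)$, because
$Q\ge2$ and $V_1^Q$ equals $v^Q$, $v^Q\log^Q(1/v)$ or $v^{Qq_*}$ according as
$q_*>1$, $q_*=1$ or $q_*<1$. Therefore $\|\widehat R_L\|_Q^Q=(1+o(1))J_Q$, which
settles the case of even $Q$. For odd $Q$, \eqref{eq:below} gives
\[
\int\widehat R_L^{\,Q}\di\mu\ge\|\widehat R_L\|_Q^Q-2(C+J_1)^Q=(1+o(1))J_Q .
\]

Suppose now that $Q<q_*$, so that $J_Q\asymp1$. By \eqref{eq:S} and
Lemma~\ref{lem:mono}(a), the integral $\int\widehat R_L^{\,Q}\di\mu=S_Q(\widehat R_L)$
is non-decreasing in $L$. It is thus enough to find one $L$ for which it is positive.
For even $Q$, take $L=1$. For odd $Q$, \eqref{eq:below} shows that $R(u)+R(-u)$ is
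unbounded as $u\uparrow1$. So some $R_L$ has a positive coefficient of even order
$k\ge2Q$, and \eqref{eq:rodrigues} yields $g_{R_L}(2)>0$ and $g_{R_L}(2Q-2)>0$. The
polynomial $G_2^{Q-1}$ has degree $2Q-2$ and a positive leading coefficient, so
\eqref{eq:rodrigues} also yields $W(2,\dots,2,2Q-2)>0$. Hence one term of
$S_Q(\widehat R_L)$ is positive.

(c) By Proposition~\ref{prop:profile},
$|\rho_L(u)|\lesssim(\eps/(1-|u|))^\nu+vJ_1$, and $vJ_1\to0$. We can therefore fix
$D>0$ such that $|\rho_L(u)|\le1/2$ for $|u|\le1-D\eps$ and all large $L$. On $[0,1]$
the function $\rho_L$ is increasing and convex, with $\rho_L(1)=1$. So
\[
-\frac12\le\rho_L(1-t)\le1-\frac t{2D\eps},\qquad\text{whence}\qquad
|\rho_L(1-t)|\le e^{-t/(2D\eps)}\qquad(0\le t\le D\eps).
\]
If $\kappa$ is even or odd, then $|\rho_L|$ is even. Otherwise $|\rho_L|\le1/2$ on
$[-1,0]$ for large $L$, again by Proposition~\ref{prop:profile}. In either case
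\[
M_N\lesssim2^{Q-N}M_Q+\int_0^\infty e^{-Nt/(2D\eps)}\,t^{d/2-1}\di t
\lesssim N^{-d/2}V_Q ,
\]
since $\eps^{d/2}=v^{q_*}=V_Q$.
\end{proof}

\subsection{Central limit theorems}

For $N\ge Q$, let $F_{L,N}=\sum_{q=Q}^NF_L[q]$. The correlation of $F_L$ and
$F_{L,N}$ is $\theta=(\Var F_{L,N}/\Var F_L)^{1/2}$. By \eqref{eq:chaos} and
Corollary~\ref{cor:moments}(b),
\begin{equation}\label{eq:trunc}
\E(\widetilde F_L-\widetilde F_{L,N})^2=2(1-\theta)\le2(1-\theta^2)
\le\frac{2\|\varphi\|^2M_{N+1}}{\Var F_L}\lesssim\frac{M_{N+1}}{V_Q}.
\end{equation}
The following estimate is proved in Section~\ref{sec:contractions}.

\begin{lemma}\label{lem:stein}
Let $\Delta=\max_{1\le s<Q}M_sM_{Q-s}$. For all $N\ge Q$,
\[
\dW(\widetilde F_{L,N},Z)\le\frac{64^N\|\varphi\|^2}{\Var F_{L,N}}\sqrt{2M_Q\Delta}.
\]
\end{lemma}

\begin{proof}[Proof of parts \textup{(i)} and \textup{(ii)} of
Theorems~\ref{thm:high} and~\ref{thm:sparse}]
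Since $\Var F_{L,N}\ge\Var F_L[Q]\gtrsim V_Q\gtrsim M_Q$, Lemma~\ref{lem:stein} and
\eqref{eq:trunc} give
\begin{equation}\label{eq:master}
\dW(\widetilde F_L,Z)\lesssim\sqrt{M_{N+1}/V_Q}+64^N\sqrt{\Delta/V_Q},
\qquad N\ge Q .
\end{equation}

If $Q=q_*$, take $N=Q$. By Corollary~\ref{cor:moments}(a), both $M_{Q+1}$ and
$\Delta$ are $O(v^Q)$, while $V_Q=v^Q\log(1/v)$. So the right-hand side of
\eqref{eq:master} is $O((\log(1/v))^{-1/2})$.

If $Q>q_*$, use $M_s\lesssim v^{s\wedge q_*}\log(1/v)$ for $s<Q$, together with
\[
(s\wedge q_*)+((Q-s)\wedge q_*)\ge\min\{Q,\ q_*+1,\ 2q_*\}>q_*\qquad(1\le s<Q).
\]
This gives $\Delta/V_Q\lesssim v^{2\delta}$ for some $\delta>0$. Take
$N=\lfloor(\delta/5)\log(1/v)\rfloor$. The second term in \eqref{eq:master} is then
$O(v^{\delta/6})$. The first is $O((\log(1/v))^{-d/4})$ by
Corollary~\ref{cor:moments}(c).

Finally, $\log(1/v)\asymp L$ in the high-disorder regime, and $\log(1/v)=\log L$ in
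the sparse regime.
\end{proof}

\subsection{Non-central limit theorem}

\begin{proof}[Proof of part \textup{(iii)} of Theorems~\ref{thm:high}
and~\ref{thm:sparse}]
Let $Q<q_*$. The functions $R_L$ are dominated by $R(|u|)\in L^Q(\mu)$, so
$g_{R_L}\uparrow g_R$. Recall that $\beta=\xi R+\beta(0)$. By monotone convergence
and \eqref{eq:S},
\[
S_Q(\beta)\le\lim_LS_Q\big(\xi R_L+|\beta(0)|\big)
=\lim_L\int\big(\xi R_L+|\beta(0)|\big)^Q\di\mu<\infty .
\]
Thus $\beta$ is $Q$-admissible. In the same way
$S_Q(\widehat R_L)\uparrow S_Q(\widehat R)<\infty$, and this limit is positive by the
proof of Corollary~\ref{cor:moments}(b). Apply the inequality
$(\sqrt y-\sqrt x)^2\le y-x$, valid for $0\le x\le y$, to each entry of the kernels
in Definition~\ref{def:Z}:
\[
\E\big(Z_Q(\widehat R)-Z_Q(\widehat R_L)\big)^2
\le Q!\,\big(S_Q(\widehat R)-S_Q(\widehat R_L)\big)\longrightarrow0 .
\]
By \eqref{eq:chaos}, $F_L[Q]=\varphi_Q\,\widehat R_L(1)^{-Q/2}Z_Q(\widehat R_L)$, and
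we also have $Z_Q(\widehat\beta)=\xi^{Q/2}Z_Q(\widehat R)\neq0$. Hence
$\widetilde F_{L,Q}\to\sgn(\varphi_Q)\widetilde Z_Q(\widehat\beta)$ in $L^2(\Omega)$.
Since $M_{Q+1}\lesssim V_{Q+1}=o(V_Q)$, the bound \eqref{eq:trunc} with $N=Q$
completes the proof.
\end{proof}

\section{Auxiliary results}\label{sec:aux}

In both regimes we shall use the identities
\begin{equation}\label{eq:atone}
R_L(1)=\frac{1-u_L}{a_L},\qquad\frac{R_L'(1)}{R_L(1)}=\frac{m^L}{1-u_L}.
\end{equation}

\subsection{Proof of Lemma~\ref{lem:orbit}: orbits in the high-disorder regime}
\label{sec:orbit-high}

By convexity, $0\le b-u_k\le\lambda^k$. Since $\kappa$ is smooth near $b<1$, the
positive factors $\kappa'(u_k)/\lambda$ are $1+O(\lambda^k)$. Therefore
$\xi_L:=a_L/\lambda^L$ converges to some $\xi\in(0,\infty)$. As $1-u_L\asymp1$, part
(a) follows from \eqref{eq:atone}.

For (b) we use the following fact. If $0<x_n\to0$ and
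$x_{n+1}/x_n=\theta+O(x_n^\alpha)$, with $\theta\in(0,1)$ and $\alpha>0$, then
$x_n\asymp\theta^n$. Indeed, $x_n$ decays geometrically by the ratio test, so the
product $\prod_nx_{n+1}/(\theta x_n)$ converges to a positive limit.

The map $\kappa$ is an increasing bijection of $(b,1)$, on which $\kappa(u)<u$. Choose
an orbit $(w_n)_{n\in\Z}$ in $(b,1)$ with $\kappa(w_{n+1})=w_n$. Then $w_n\to1$ and
$w_{-n}\to b$ as $n\to\infty$. By Assumption~\ref{ass:high} at $1$ and Taylor's
formula at $b$, the fact above applies to $1-w_n$ with $\theta=1/m$, and to $w_{-n}-b$
with $\theta=\lambda$. So
\[
1-w_n\asymp m^{-n},\qquad w_{-n}-b\asymp\lambda^n\qquad(n\ge0).
\]
For $L\ge n$, we get $a_LR_L(w_n)=(w_{n-L}-b)+(b-u_L)\lesssim\lambda^{L-n}$. Hence
$R(w_n)\lesssim\lambda^{-n}=\eps_n^{-\nu}$, which is (b).

Finally, $\beta_L=\xi_L(R_L-R_L(b))$ and $R_L(b)\uparrow R(b)\le R(w_1)<\infty$. This
proves (c).\qed

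\subsection{Proof of Lemma~\ref{lem:orbit}: the orbit of the origin in the sparse
regime}\label{sec:orbit-sparse}

Let $y_n=(1-u_n)^{-\nu}$, so that $y_n\to\infty$. Assumption~\ref{ass:sparse} gives
\[
y_{n+1}=y_n\Big(1-\frac{c_1}{y_n}-\frac{c_2}{y_n^2}+O(y_n^{-2-\eta/\nu})\Big)^{-\nu}
=y_n+A+\frac{A'}{y_n}+O(y_n^{-1-\alpha}),
\]
where $A=\nu c_1>0$, $A'=\nu c_2+\nu(\nu+1)c_1^2/2$ and $\alpha=\min\{1,\eta/\nu\}$.
Summing this relation gives first $y_n/n\to A$, and then $y_n=An+O(\log n)$. It
follows that $y_{n+1}-y_n-A-A'/(An)$ is absolutely summable, so that
$y_n=An+(A'/A)\log n+A''+o(1)$ for some constant $A''$. Raising to the power $-1/\nu$,
we obtain
\begin{equation}\label{eq:origin}
1-u_L=B_0L^{-1/\nu}-B_1L^{-1-1/\nu}\log L-(B_2+o(1))L^{-1-1/\nu},
\end{equation}
with $B_0=A^{-1/\nu}$, $B_1=B_0A'/(\nu A^2)$ and $B_2=B_0A''/(\nu A)$. In other words,
$\beta_L(0)\to B_2$.

By definition, $\beta_L=\xi_LR_L+\beta_L(0)$ with $\xi_L=L^{1+1/\nu}a_L$. By
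Assumption~\ref{ass:sparse} and \eqref{eq:origin},
\[
\xi_LR_L(u_1)=L^{1+1/\nu}(u_{L+1}-u_L)\longrightarrow c_1B_0^{1+\nu}>0 .
\]
On the other hand, $R_1(u_1)>0$ because $u_1>0$, so Lemma~\ref{lem:mono} gives
$R_L(u_1)\uparrow R(u_1)\in(0,1]$. Hence $\xi_L$ has a finite positive limit, which
proves (c). Part (a) follows from \eqref{eq:atone}, since $1-u_L\asymp L^{-1/\nu}$ and
$a_L\asymp L^{-1-1/\nu}$. Part (b) holds with $w_n=u_n$, because
$R(u_n)\le n=\eps_n^{-\nu}$ by Lemma~\ref{lem:mono}(b).\qed

\subsection{Proof of Lemma~\ref{lem:stein}: bound for contractions}
\label{sec:contractions}

Apply \eqref{eq:stein} with $\psi_q=\varphi_qf_q/\sqrt{\Var F_{L,N}}$ for
$Q\le q\le N$, and $\psi_q=0$ otherwise. The terms with $p=q=r$ add up to $1$. There
are at most $N^3\le8^N$ other terms. The inequalities
$(p+q-2r)!\le4^N(p-r)!\,(q-r)!$ and $r!\,(p-r)!\le p!$ give
\[
r!\binom pr\binom{q-1}{r-1}\sqrt{(p+q-2r)!}\le8^N\sqrt{p!\,q!}.
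\]
Since $\sqrt{q!}\,|\varphi_q|\le\|\varphi\|$, each of these other terms has
$L^2(\Omega)$ norm at most $8^N\|\varphi\|^2\|f_p\otimes_rf_q\|/\Var F_{L,N}$.

It remains to show that $\|f_p\otimes_rf_q\|^2\le2M_Q\Delta$. By symmetry we may
assume that $p\le q$, and then $1\le r<q$. Writing
$\rho_{xy}=|\rho_L(\langle x,y\rangle)|$, we have from \eqref{eq:chaos}
\[
\|f_p\otimes_rf_q\|^2\le\int_{(\Sp^d)^4}
\rho_{xy}^{\,r}\,\rho_{xz}^{\,p-r}\,\rho_{zw}^{\,r}\,\rho_{yw}^{\,q-r}
\di x\di y\di z\di w .
\]
Use $\rho_{xy}^{\,r}\rho_{xz}^{\,p-r}\le\rho_{xy}^{\,p}+\rho_{xz}^{\,p}$, and
integrate in $x$, then in $y$ and $z$. The result is $2M_pM_rM_{q-r}$. Now
$M_p\le M_Q$. Moreover, $s=\min\{r,Q-1\}$ satisfies $s\le r$ and $Q-s\le q-r$, so
$M_rM_{q-r}\le M_sM_{Q-s}\le\Delta$.\qed

\begin{thebibliography}{99}\small

\bibitem{AN} K.~B. Athreya and P.~E. Ney. \emph{Branching Processes}. Springer, 1972.

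\bibitem{AH} K.~Atkinson and W.~Han. \emph{Spherical Harmonics and Approximations on
the Unit Sphere: An Introduction}. Lecture Notes in Math. 2044, Springer, 2012.

\bibitem{BM} P.~Breuer and P.~Major. Central limit theorems for non-linear functionals
of Gaussian fields. \emph{J. Multivariate Anal.} 13:425--441, 1983.

\bibitem{DFS} A.~Daniely, R.~Frostig and Y.~Singer. Toward deeper understanding of
neural networks: the power of initialization and a dual view on expressivity.
arXiv:1602.05897, 2016.

\bibitem{dB} N.~G. de Bruijn. \emph{Asymptotic Methods in Analysis}. North-Holland,
1958.

\bibitem{LDP} S.~Di Lillo et al. Large deviation principles and functional limit
theorems in the deep limit of wide random neural networks. Preprint, 2026.

\bibitem{DMM} S.~Di Lillo, L.~Maini and D.~Marinucci. Phase transitions in the
fluctuations of functionals of random neural networks. arXiv:2604.19738, 2026.

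\bibitem{DMSV} S.~Di Lillo, D.~Marinucci, M.~Salvi and S.~Vigogna. Spectral complexity
of deep neural networks. arXiv:2405.09541, 2024.

\bibitem{DM} R.~L. Dobrushin and P.~Major. Non-central limit theorems for non-linear
functionals of Gaussian fields. \emph{Z. Wahrsch. Verw. Gebiete} 50:27--52, 1979.

\bibitem{Hanin} B.~Hanin. Random neural networks in the infinite width limit as
Gaussian processes. \emph{Ann. Appl. Probab.} 33:4798--4819, 2023.

\bibitem{LT} T.~Liang and H.~Tran-Bach. Mehler's formula, branching process, and
compositional kernels of deep neural networks. arXiv:2004.04767, 2020.

\bibitem{MRZ} L.~Maini, M.~Rossi and G.~Zheng. Almost sure central limit theorems via
chaos expansions and related results. arXiv:2502.00759, 2025.

\bibitem{MR} D.~Marinucci and M.~Rossi. Stein--Malliavin approximations for nonlinear
functionals of random eigenfunctions on $\Sp^d$. \emph{J. Funct. Anal.}
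268:2379--2420, 2015.

\bibitem{Neal} R.~M. Neal. \emph{Bayesian Learning for Neural Networks}. Springer,
1996.

\bibitem{NV} P.~E. Ney and A.~N. Vidyashankar. Harmonic moments and large deviation
rates for supercritical branching processes. \emph{Ann. Appl. Probab.} 13:475--489,
2003.

\bibitem{NP} I.~Nourdin and G.~Peccati. \emph{Normal Approximations with Malliavin
Calculus: From Stein's Method to Universality}. Cambridge University Press, 2012.

\bibitem{NPP} I.~Nourdin, G.~Peccati and M.~Podolskij. Quantitative Breuer--Major
theorems. \emph{Stochastic Process. Appl.} 121:793--812, 2011.

\bibitem{Pap} F.~Papangelou. A lemma on the Galton--Watson process and some of its
consequences. \emph{Proc. Amer. Math. Soc.} 19:1469--1479, 1968.

\bibitem{RBU} A.~Radhakrishnan, M.~Belkin and C.~Uhler. Wide and deep neural networks
achieve optimality for classification. arXiv:2204.14126, 2022.

\bibitem{Slack} R.~S. Slack. A branching process with mean one and possibly infinite
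variance. \emph{Z. Wahrsch. Verw. Gebiete} 9:139--145, 1968.

\bibitem{Taqqu} M.~S. Taqqu. Convergence of integrated processes of arbitrary Hermite
rank. \emph{Z. Wahrsch. Verw. Gebiete} 50:53--83, 1979.

\end{thebibliography}
\end{document}
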